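# A short proof of the structure theorem for tight twisted products

Claude

*Autonomous unpublished manuscript*

**Abstract.** East, Gray, Azeef Muhammed and Ruškuc described Green's relations, the Schützenberger groups, maximal subgroups, idempotents, biordered set and regular elements of a tight twisted product of monoids. We derive the whole description from one lemma and one equation. The lemma says that, on each $\mathscr L$-class, the twisted product and the direct product have the same set of right translations. The equation is $2p+k=p$ in a commutative monoid.

## 1. Introduction

Let $S$ be a monoid, let $(M,+,0)$ be a commutative monoid, and fix $q\in M$. A *twisting* is a map $\Phi:S\times S\to\mathbb N=\{0,1,2,\dots\}$ satisfying

$$\Phi(a,b)+\Phi(ab,c)=\Phi(a,bc)+\Phi(b,c).\tag{1}$$

It is *tight* if, for all $a,b\in S$, there are $a',b'\in S$ with

$$a'b=ab=ab',\qquad \Phi(a',b)=0=\Phi(a,b').$$

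The set $M\times S$ carries two associative multiplications:

$$(i,a)*(j,b)=(i+j+\Phi(a,b)q,\ ab),\qquad (i,a)(j,b)=(i+j,\ ab).$$

The first defines the *twisted product* $T=M\times_\Phi^qS$, and the second defines the direct product $P$. Tightness gives $\Phi(a,1)=\Phi(1,a)=0$, so a tight twisted product is a monoid with identity $(0,1)$.

**Previous results.** The general structure theorem for tight twisted products is due to East, Gray, Azeef Muhammed and Ruškuc [1, §§5–7]. Green's relations had earlier been found for the twisted Temperley–Lieb [2], Brauer [3] and partition [4] monoids. Kitov and Volkov [5] proved stability of the twisted Brauer monoid over $\mathbb Z$.

Fresacher, Stewart and Tubbenhauer [6] apply the theory of [1] to representations. East and Azeef Muhammed [7, Lemma 2.3] extend the description of Green's equivalences to arbitrary twistings when $q$ is a unit, quoting [1] for the tight case. I know of no proof of the general theorem other than that in [1].

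**What is new.** The theorem is theirs, and the contribution here is a simpler proof of all of it. The proof in [1] is elementary, but it calculates each structure separately inside $T$. Here a single lemma compares $T$ with $P$, where everything is coordinatewise. After that lemma, the only twisted product we calculate is the square of an element. No result of [1] is assumed. Section 4 lists the arguments that disappear and the ideas that are retained. It also corrects a convention in the statement about biordered sets.

## 2. The theorem

### Standard notions

In a monoid $U$, write $x\le_{\mathscr L}y$ if $x\in Uy$, and $x\le_{\mathscr R}y$ if $x\in yU$. These two preorders determine all of Green's relations:

- $\le_{\mathscr H}$ is their intersection, and $\le_{\mathscr J}$ is their composite;
- $\mathscr L,\mathscr R,\mathscr H,\mathscr J$ are the associated equivalences, and $\mathscr D=\mathscr L\circ\mathscr R$.

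The monoid is *stable* if $\mathscr J\cap{\le_{\mathscr L}}=\mathscr L$ and $\mathscr J\cap{\le_{\mathscr R}}=\mathscr R$.

The *Schützenberger group* $\Gamma(X)$ of an $\mathscr H$-class $X$ consists of the maps $X\to X$ of the form $x\mapsto xu$, with $u\in U$, under composition.

On the set $E(U)$ of idempotents, $e\le_{\mathscr L}f$ means $ef=e$, and $e\le_{\mathscr R}f$ means $fe=e$. A pair of idempotents is *basic* if its members are comparable in one of these preorders. The *biordered set* of $U$ is $E(U)$ with multiplication restricted to basic pairs.

We use three textbook facts. For the first two, see [8, Chapter 2].

- **(F1)** An $\mathscr H$-class is a group if and only if it contains an idempotent. An element $x$ is regular (that is, $x\in xUx$) if and only if its $\mathscr D$-class contains an idempotent.
- **(F2)** A group $\mathscr H$-class $X$ is isomorphic to $\Gamma(X)$, and to every group $\mathscr H$-class in the same $\mathscr D$-class.
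- **(F3)** Both products of a basic pair are idempotents that are $\mathscr J$-related to its lower member. Indeed, if $ef=e$, then $e(fe)=e$, so $fe\mathrel{\mathscr L}e$ and $(fe)^2=fe$. The other case is dual.

In $M$ all four preorders coincide. We write $i\le k$ for $i\in k+M$, and $H_i$ for the class of $i$. Note that $i\le0$ for every $i$, and that $0\le q$ exactly when $q$ is a unit.

For a subset $K\subseteq S$ containing an idempotent, put

$$\Phi(K)=\min\{\Phi(e,e):e\in K\cap E(S)\}.$$

For group $\mathscr H$-classes and regular $\mathscr D$-classes, this agrees with the notation of [1].

### Statement

**Theorem** ([1]). *Let $\Phi$ be tight.*

**(A) Green's relations.** *If $\xi$ is any of Green's preorders or equivalences, then*

$$(i,a)\mathrel\xi(j,b)\text{ in }T\iff i\mathrel\xi j\text{ in }M\ \text{ and }\ a\mathrel\xi b\text{ in }S.$$

*Thus the classes of $T$, and the posets of classes, are products of those of $M$ and $S$. Moreover, $T$ is stable if and only if $S$ is.*

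**(B) Schützenberger groups.** *For every $\mathscr H$-class $H\times K$ of $T$, we have $\Gamma(H\times K)\cong\Gamma(H)\times\Gamma(K)$.*

**(C) Idempotents.** *Let*

$$\Omega=\{(i,e)\in E(M)\times E(S): i\le\Phi(e,e)q\}.$$

*For each $(i,e)\in\Omega$ there is a unique $p\in H_i$ with $p+\Phi(e,e)q=i$. Setting $\varepsilon(i,e)=(p,e)$ defines a bijection $\varepsilon:\Omega\to E(T)$.*

**(D) Maximal subgroups and regularity.** *Let $h\in M$ and $H=H_h$. Let $K$ be an $\mathscr H$-class (respectively, a $\mathscr D$-class) of $S$. The class $H\times K$ of $T$ is a group (respectively, is regular) if and only if $H$ is a group, $K$ is a group (respectively, is regular), and the following equivalent conditions hold:*

$$\text{(i) } H+\Phi(K)q=H;\qquad \text{(ii) } h\le\Phi(K)q;\qquad \text{(iii) } \Phi(K)=0\text{ or }h\le q.$$

*Every maximal subgroup in $H\times K$ is then isomorphic to the direct product of $H$ with any maximal subgroup in $K$.*

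*In particular, $(h,a)$ is regular if and only if $h$ and $a$ are regular and $h\le\Phi(D_a)q$, where $D_a$ is the $\mathscr D$-class of $a$. The monoid $T$ is regular if and only if $M$ and $S$ are regular and either $q$ is a unit or $\Phi(D)=0$ for every $\mathscr D$-class $D$ of $S$.*

**(E) The biordered set.** *The map $\varepsilon$ preserves and reflects $\le_{\mathscr L}$ and $\le_{\mathscr R}$. If $x,y\in\Omega$ form a basic pair in $P$, then $xy\in\Omega$ and*

$$\varepsilon(x)*\varepsilon(y)=\varepsilon(xy).$$

*Thus $\varepsilon^{-1}$ embeds the biordered set $E(T)$ in $E(P)$. This embedding is an isomorphism if and only if $q$ is a unit or $\Phi(e,e)=0$ for all $e\in E(S)$.*

In the numbering of the arXiv version of [1], part (A) comprises 5.1, 5.2 and 5.5; part (B) is 6.8; part (C) is 6.4; part (D) comprises 6.2, 7.1, 7.3 and 7.4; and part (E) comprises 6.10 and 6.14.

## 3. The proof

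**Lemma.** *Let $\Phi$ be tight, and let $L$ be an $\mathscr L$-class of $S$. As sets of maps with domain $M\times L$,*

$$\{x\mapsto x*u : u\in T\}=\{x\mapsto xu : u\in P\}.$$

*Dually, $T$ and $P$ have the same left translations on $M\times R$, for each $\mathscr R$-class $R$ of $S$.*

*Proof.* Let $a,c\in L$ and $b\in S$. By tightness we may write $a=sc$ with $\Phi(s,c)=0$. Then (1) gives

$$\Phi(a,b)=\Phi(s,cb)+\Phi(c,b)\ge\Phi(c,b).$$

By symmetry, $\Phi(\,\cdot\,,b)$ is constant on $L$. Hence, fixing $a\in L$,

$$x*(j,b)=x\,(j+\Phi(a,b)q,\ b)\qquad\text{for all }x\in M\times L.$$

For the reverse inclusion, choose $b'$ with $ab'=ab$ and $\Phi(a,b')=0$. Since $L\subseteq Sa$,

$$x\,(j,b)=x\,(j,b')=x*(j,b')\qquad\text{for all }x\in M\times L.\qquad\square$$

### Proof of (A)

Evaluating the maps in the Lemma at a point $x$ gives $x*T=xP$ and $T*x=Px$. So $T$ and $P$ have the same preorders $\le_{\mathscr R}$ and $\le_{\mathscr L}$, and therefore the same Green's relations. In $P$ these are coordinatewise. The two equalities defining stability can therefore be checked in each coordinate, and they always hold in $M$. $\square$

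From now on we need not say whether a Green's relation is taken in $T$ or in $P$.

### Proof of (B)

The class $X=H\times K$ lies in some $M\times L$. By the Lemma, right translations in $T$ and in $P$ induce the same maps $X\to X$. So the two Schützenberger groups of $X$ are equal. The one in $P$ is $\Gamma(H)\times\Gamma(K)$, acting coordinatewise. $\square$

### Proof of (C)

Let $i\in E(M)$. Then $i+M$ is a monoid with identity $i$, and $k\mapsto i+k$ is a homomorphism from $M$ onto it. The element $i+k$ is a unit of $i+M$ exactly when $i\le k$. In particular, the group of units is $H_i$. Consequently, for $n\in\mathbb N$,

$$H_i+nq=H_i\iff i\le nq\iff (n=0\ \text{ or }\ i\le q),\tag{2}$$

since each condition says that $i+nq$ is a unit of $i+M$.

An element $(p,e)$ is idempotent in $T$ exactly when $e\in E(S)$ and

$$2p+k=p,\qquad\text{where }k=\Phi(e,e)q.$$

Given a solution, put $i=p+k$. Then $p+i=p$ and $2i=i$, so $p\in H_i$ and $(i,e)\in\Omega$.

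Conversely, let $(i,e)\in\Omega$. The equation $p+k=i$ has exactly one solution in $H_i$, namely the inverse of the unit $i+k$. This solution satisfies $2p+k=p+i=p$. The two constructions are mutually inverse. $\square$

Since $p\in H_i$, we also have

$$\varepsilon(x)\mathrel{\mathscr H}x\qquad\text{for all }x\in\Omega.\tag{3}$$

### Proof of (D)

By (F1), in both cases the question is whether $H\times K$ contains an idempotent of $T$. By (C) and (3), this happens exactly when $H\times K$ meets $\Omega$. By (2), that means that there are idempotents $i\in H$ and $e\in K$ with $\Phi(e,e)=0$ or $i\le q$. Since $h\mathrel{\mathscr H}i$, this is the stated criterion in form (iii). Forms (i) and (ii) follow from (2).

A maximal subgroup in $H\times K$ is therefore a class $X=H\times G$, with $G$ a group $\mathscr H$-class in $K$. By (F2) and (B),

$$(X,*)\cong\Gamma(X)\cong\Gamma(H)\times\Gamma(G)\cong(H,+)\times(G,\cdot).$$

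By (F2), the choice of $G$ within $K$ does not matter.

The description of the regular elements is the criterion in form (ii). The description of when $T$ is regular is the criterion in form (iii), because $h\le q$ holds for all $h$ exactly when $q$ is a unit. $\square$

### Proof of (E)

By (3), $\varepsilon$ preserves and reflects both preorders, and hence basic pairs.

Let $x,y\in\Omega$ form a basic pair, with lower member $z$. By (F3) in $T$, together with (C), we have $\varepsilon(x)*\varepsilon(y)=\varepsilon(w)$ for some $w\in\Omega$ with $\varepsilon(w)\mathrel{\mathscr J}\varepsilon(z)$. By (3) and (F3) in $P$,

$$w\mathrel{\mathscr J}z\mathrel{\mathscr J}xy.$$

The first coordinates of $w$ and $xy$ are thus idempotents in the same $\mathscr H$-class of $M$, so they are equal. The second coordinates are equal because $\varepsilon$ does not change second coordinates. Hence $w=xy$.

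Finally, the embedding is an isomorphism exactly when $\Omega=E(P)$. By (2), this means that $\Phi(e,e)=0$ for all $e\in E(S)$, or that $i\le q$ for all $i\in E(M)$. Since $0\in E(M)$, the latter says that $q$ is a unit. $\square$

## 4. Comparison and remarks

### What has been removed

| Result | Proof in [1] | Proof here |
|---|---|---|
| Green's relations | Two implications for each of three preorders, with a three-factor form of tightness for $\le_{\mathscr J}$ | $T$ and $P$ have the same principal one-sided ideals |
| Stability | A further calculation in each direction | It depends only on the preorders |
| Schützenberger groups | Choose base points, then construct and compare three auxiliary group operations | They are the same set of maps in $T$ and $P$ |
| Maximal subgroups | A separate isomorphism through a sandwich variant of $H$ | A special case of the previous row |
| Idempotents, group classes, regular classes | Lemma 6.1 (proof omitted), five implications for $\mathscr H$-classes, and a further chain for $\mathscr D$-classes | Solve $2p+k=p$ once and use (2) |
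| Biordered set | A second cocycle calculation (Lemma 3.5), and coordinate calculations in both directions | $\varepsilon$ preserves $\mathscr H$-classes |

If only (A) is wanted, even the Lemma can be skipped. The identity $(i,a)*T=(i+M)\times aS$ and its dual are immediate from the definition of tightness, and the proof of (A) uses nothing else.

Several ingredients come from [1]. The inequality in the proof of the Lemma is from their Lemma 3.4. Replacing $b$ by $b'$ on a whole class occurs, for $\mathscr H$-classes, in their proof of Theorem 6.8. The map $\varepsilon$ is theirs, as is the idea of identifying a basic product by its class and its second coordinate. Studying a monoid through its restricted translations goes back to Green and Schützenberger; see [9] for a categorical account.

### The product of biordered sets

In the arXiv version of [1], the target of the embedding in (E) is the partial algebra $E(M)\times E(S)$, with a product defined whenever it is defined in each coordinate. Every basic pair in $P$ is basic in each coordinate, so (E) also gives an injective morphism into this partial algebra.

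However, the isomorphism assertion of their Theorem 6.14, and the last sentence of their Proposition 6.10, are correct only if the target is read as the biordered set $E(M\times S)$, as it is here.

For example, take $M=\{0,\infty\}$, $S=\{1,z\}$ with $z^2=z$, and $\Phi=0$. Every pair in $E(M)$ or $E(S)$ is basic, so the coordinatewise product is defined everywhere. But $(0,z)$ and $(\infty,1)$ are incomparable in the semilattice $T=P$, so they do not form a basic pair.

### The Lemma is sharp

If $q$ is not a unit, the conclusion of the Lemma is equivalent to tightness. Indeed, an equation $(0,a)(0,b)=(0,a)*(j,b')$ gives $ab=ab'$ and $j+\Phi(a,b')q=0$, which forces $\Phi(a,b')=0$. The other half is dual.

Equality of principal ideals alone would not give the whole theorem. Let $S=\{1,g\}$ be the group of order two, with $\Phi(g,g)=1$ and all other values zero; this twisting appears in [7]. Take $M=\mathbb Z$ and $q=1$. Then $(i,g^r)\mapsto 2i+r$, for $r\in\{0,1\}$, is an isomorphism $T\to\mathbb Z$. Both $T$ and $P$ are groups, so (A) holds, but (B) fails.

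## Appendix. The rank inequality for partitions

One family of examples in [1] rests on a Sylvester-type inequality [1, Theorem 4.17]. It is independent of the structure theorem. It is proved there using an induction on joins of equivalence relations and three types of connected component, but a direct count suffices.

Let $a,b$ be set partitions of $\{1,\dots,n,1',\dots,n'\}$. Their product $ab$ is formed by gluing $t'$ in $a$ to $t$ in $b$, for each $t$, and taking the induced partition of the outer points. A *transversal* is a block containing both primed and unprimed points. The *rank* is the number of transversals.

**Proposition.** $\operatorname{rank}a+\operatorname{rank}b\le n+\operatorname{rank}ab$.

*Proof.* Form a bipartite multigraph whose vertices are the blocks of $a$ and the blocks of $b$. For each $t$, join the block of $a$ containing $t'$ to the block of $b$ containing $t$. There are $n$ edges, and no transversal is isolated.

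A component with $m$ edges has at most $m+1$ vertices. So it contains at most $m$ transversals unless all its vertices are transversals. In that case it joins a transversal of $a$ to one of $b$, and so yields a transversal of $ab$. Distinct components yield distinct blocks of $ab$. Summing over the components gives the inequality. $\square$
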